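\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\|#1\|_{r\to p}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to 1}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\OP}{O_{\scriptscriptstyle\PR}}
\newcommand{\oP}{o_{\scriptscriptstyle\PR}}
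\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On $r$-to-$p$ norms of nonnegative random matrices:\\
Asymptotic normality by a rank-one comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be a symmetric $n\times n$ random matrix with independent
nonnegative entries on and above the diagonal, and let $1<p\le r<\infty$.
Dhara, Mukherjee and Ramanan proved that the operator norm $\op{A_n}$ is
asymptotically normal and that its maximizing vector is entrywise close to a
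constant vector. This article gives a short proof of both theorems. The matrix
is compared with the rank-one matrix having the same row sums, whose norm is
explicit. Their difference annihilates constant vectors on both sides, so its
effect on the norm is quadratic in the oscillation of the maximizers. The
limit theorem then follows from the sample mean and sample variance of the row
sums. No power iteration, matrix derivative or eigenvalue estimate is used.
The hypotheses are also weaker: they allow Erd\H{o}s--R\'enyi graphs with edge
probability $\omega(n^{-1/2}\log n)$, as well as sparse matrices with unequal
variances.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem statement and background}

The $r\to p$ norm of an $n\times n$ matrix $A$ is
\[
  \op{A}:=\max_{\|\xx\|_r\le 1}\|A\xx\|_p .
\]
It is the top singular value when $r=p=2$, and it is closely tied to the
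$\ell_r$ Grothendieck problem when $p=r/(r-1)$; see \cite{KN12}. For
nonnegative matrices and $1<p\le r<\infty$, the maximizing vector obeys a
nonlinear Perron--Frobenius theory and can be computed by the power method of
Boyd \cite{Boyd74}; see \cite{GHT20} for a recent account.

For random matrices whose entries have a positive mean, F\"uredi and Koml\'os
\cite{FK81} showed that the largest eigenvalue has Gaussian fluctuations. An
extension to sparse Erd\H{o}s--R\'enyi graphs is in \cite{EKYY13}. Dhara,
Mukherjee and Ramanan \cite{DMR24} obtained the corresponding theorem for
$\op{A_n}$ throughout the range $1<p\le r<\infty$, along with an
$\ell_\infty$-bound for the maximizer. Different phenomena occur for centered
Gaussian entries \cite{CS20} and for heavy-tailed entries \cite{RX24}.

The proof in \cite{DMR24}, which is the only one we know, begins with the
bound on the maximizer. It then establishes a convergence rate for Boyd's
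iteration and combines it with estimates for the spectral edge, such as those
of \cite{LS18}, to show that the first iterate approximates the norm. Finally,
the resulting functional is differentiated twice along the segment from
$\E[A_n]$ to $A_n$, and the many random terms that arise are estimated in a
long appendix.

\subsection{Our contributions}

\paragraph*{{\normalfont(1)} Asymptotic normality.}
Let $\dd=A\one$ be the vector of row sums and $r^*=r/(r-1)$. We show that, to
the precision required by the central limit theorem,
\begin{equation}\label{eq:idea}
  \op{A}\approx \frac{\|\dd\|_p\,\|\dd\|_{r^*}}{\|\dd\|_1}.
\end{equation}
The right side is the norm of $R=\dd\dd^T/\|\dd\|_1$, and the error is bounded
through the one-line identity \eqref{eq:identity}. This replaces the power
iteration, the spectral estimates and the derivative computations. It also
explains the centering found in \cite{DMR24}: the terms $p-1$ and
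$1/(r-1)=r^*-1$ come from the two norms in the numerator of \eqref{eq:idea}.

The matrix $R$ is familiar from the Chung--Lu model \cite{CL02}, and $A-R$ is
Newman's modularity matrix \cite{New06}. Row sums already appear in the proof
of \cite{FK81}, and they are used in \cite{RX24} to bound $r\to p$ norms from
above. We have not seen the comparison with $R$ applied to the present problem.

\paragraph*{{\normalfont(2)} The maximizing vector.}
The comparison needs the maximizer to be nearly constant. Here we keep the
strategy of \cite[Section 5]{DMR24}, which is to compare the extreme
coordinates in the critical point equation and to exploit paths of length two.
Jensen's inequality lets us carry this out for all $1<p\le r<\infty$ at once,
with a smaller constant. We measure oscillation in Hilbert's projective metric,
as in \cite{Bir57,GHT20}.

\medskip
No result of \cite{DMR24} is used in the proofs. The probabilistic inputs are
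two tail bounds for sums of independent scalar variables, Chebyshev's
inequality, and Lyapunov's central limit theorem.

\subsection{Notation and organization}

Throughout, $1<p\le r<\infty$ are fixed, $s^*=s/(s-1)$, and
\[
  \kappa:=\frac12\Big(p-1+\frac1{r-1}\Big).
\]
We write $\one$ for the all-ones vector and $J=\one\one^T$. Powers, logarithms
and inequalities of vectors are taken entrywise, $\xx\star\yy$ is the entrywise
product, and $\av{\xx}=n^{-1}\sum_i x_i$. The relation $X_n=\OP(b_n)$ means that
$X_n/b_n$ is tight, and $X_n=\oP(b_n)$ that it tends to zero in probability.
Almost sure statements hold for any joint law of the matrices $A_n$. The index
$n$ is usually dropped in proofs.

Section~\ref{sec:main} states the results, Section~\ref{sec:outline} outlines
the argument, and Section~\ref{sec:prelim} collects the tools.
Sections~\ref{sec:vector} and~\ref{sec:random} treat the maximizer, first for
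deterministic and then for random matrices. Sections~\ref{sec:norm}
and~\ref{sec:clt} do the same for the norm. Section~\ref{sec:groth} concerns the
Grothendieck problem.

\section{Main results}\label{sec:main}

One set of hypotheses will cover identically distributed entries, unequal
variances and random diagonals.

\begin{assumption}\label{ass}
The matrix $A_n=(a_{ij})$ is symmetric, and the entries $(a_{ij})_{i\le j}$ are
independent and nonnegative. There are numbers $\mu_n,\sigma_n>0$ and
$\zeta_n\ge0$, and a constant $c>0$, such that:
\begin{enumerate}[(i)]
\item $\E[a_{ij}]=\mu_n$ for $i\ne j$, and $\E[a_{ii}]=\zeta_n=O(\mu_n)$;
\item $\sigma_n^2=\omega(n^{-1}\log n)$ and
      $\sigma_n^2/\mu_n^2=o(\sqrt n/\log n)$;
\item $\E|a_{ij}-\E[a_{ij}]|^k\le \frac{k!}{2}c^{k-2}\sigma_n^2$ for all
      $i\le j$ and all integers $k\ge2$.
\end{enumerate}
\end{assumption}

By (iii), every variance is at most $\sigma_n^2$. Put
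\[
  \tau_n^2:=\binom n2^{-1}\sum_{i<j}\Var(a_{ij}),
  \qquad
  \ve_n:=\frac{\sigma_n}{\mu_n}\sqrt{\frac{\log n}{n}} .
\]
The second condition in (ii) says exactly that $\sqrt n\,\ve_n^2\to0$.

\subsection{Asymptotic normality of the \texorpdfstring{$r\to p$}{r-to-p} norm}

\begin{theorem}\label{thm:clt}
Let Assumption~\ref{ass} hold, with $\liminf_n\tau_n/\sigma_n>0$. Then
$\bar A_n:=n^{-(1/p-1/r)}A_n$ satisfies
\begin{equation}\label{eq:clt}
  \frac{\op{\bar A_n}-\alpha_n}{\tau_n}\dto \mathrm{Normal}(0,2),
\end{equation}
where
\[
  \alpha_n:=(n-1)\mu_n+\zeta_n+\Big(p-1+\frac1{r-1}\Big)\frac{\tau_n^2}{2\mu_n}.
\]
\end{theorem}

\subsection{The maximizing vector}

Since $|A_n\xx|\le A_n|\xx|$, the maximum defining $\op{A_n}$ is attained at a
nonnegative vector. Let $\vv_n$ be any such maximizer. Its uniqueness will not
be needed.

\begin{theorem}\label{thm:vec}
Under Assumption~\ref{ass}, almost surely, for all large $n$,
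\[
  \|\vv_n-n^{-1/r}\one\|_\infty\le\frac{6p}{r-1}\,n^{-1/r}\ve_n .
\]
\end{theorem}

\subsection{Special cases}

\paragraph*{Matrices with i.i.d.\ entries.}
The main results of \cite{DMR24} are its Theorems 2.3 and 2.7, in the numbering
of the arXiv version. There the diagonal is zero, and the entries above it are
i.i.d.\ with mean $\mu_n$ and variance $\sigma_n^2$. They satisfy (iii) and,
for some $c_0>0$,
\[
  \mu_n=O(1),\qquad \mu_n=\omega(n^{-1/3}\log^{2/3}n),\qquad
  \sigma_n\ge n^{-1/2+c_0},\qquad \sigma_n^2=O(\mu_n).
\]
These conditions give $n\sigma_n^2\ge n^{2c_0}$ and
$\sigma_n^2/\mu_n^2=o(n^{1/3})$, so Assumption~\ref{ass} holds.
Theorem~\ref{thm:clt}, with $\tau_n=\sigma_n$ and $\zeta_n=0$, is then
\cite[Theorem 2.3]{DMR24}. Theorem~\ref{thm:vec} implies
\cite[Theorem 2.7]{DMR24}, where the constant is $6p/(r-p)$ for $p<r$ and
$60r/(r-1)$ for $p=r$.

\paragraph*{Random diagonals and unequal variances.}
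The settings of Remark 2.4 and Assumption 2.9 of \cite{DMR24} also satisfy
Assumption~\ref{ass}, after their variance parameter is enlarged by a constant
factor so as to dominate every variance. We use this enlarged parameter in
Theorem~\ref{thm:vec}. For unequal variances, Theorem~\ref{thm:clt} removes the
density requirement of \cite[Theorem 2.11]{DMR24}. The centering given there
differs from $\alpha_n$ by $\kappa\tau_n^2/(n\mu_n)=o(\tau_n)$. The prefactor
printed there should be read as $1/\tau_n$, as the case of equal variances
shows.

\paragraph*{Erd\H{o}s--R\'enyi graphs.}
For Bernoulli entries, (iii) holds with $c=1$ and $\sigma_n^2=\mu_n(1-\mu_n)$.
This gives the following, in which we do not claim that the range is optimal.

\begin{corollary}
Theorems~\ref{thm:clt} and~\ref{thm:vec} apply to the adjacency matrix of the
Erd\H{o}s--R\'enyi graph with edge probability $\mu_n$, with
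$\tau_n^2=\sigma_n^2=\mu_n(1-\mu_n)$, provided that
$\mu_n=\omega(n^{-1/2}\log n)$ and $1-\mu_n=\omega(n^{-1}\log n)$.
\end{corollary}

\paragraph*{The $\ell_r$ Grothendieck problem.}
Let $M_r(A):=\max_{\|\xx\|_r\le1}\xx^TA\xx$.

\begin{corollary}\label{cor:groth}
Let $r\ge2$ and $p=r^*$. Under the hypotheses of Theorem~\ref{thm:clt}, the
limit \eqref{eq:clt} remains true with $M_r(\bar A_n)$ in place of
$\op{\bar A_n}$.
\end{corollary}

\section{Proof outline}\label{sec:outline}

\paragraph*{Step 1: The maximizer.}
The row sums agree up to a relative error $O(\ve_n)$, and the entries of $A_n^2$
are bounded below. The critical point equation then forces the coordinates of
$\vv_n$ to agree up to a relative error $O(\ve_n)$.

\paragraph*{Step 2: The norm.}
The difference $\op{A_n}-\op{R}$ lies between two values of the bilinear form
of $A_n-R$, both taken at nearly constant vectors. This form ignores constants
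in each argument, so we gain a factor $\ve_n$ twice. A crude bound on the
$\infty\to1$ norm of the noise then gives an error
$O(\sigma_n\sqrt n\,\ve_n^2)=o(\sigma_n)$, after normalization.

\paragraph*{Step 3: The limit law.}
Expanding $(1+t)^s$ to second order expresses $\op{R}$ through the sample mean
and sample variance of the row sums. The mean supplies the Gaussian
fluctuation, and the variance supplies the shift in $\alpha_n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Oscillation of positive vectors}

For $\xx$ with positive entries, let
\[
  h(\xx):=\log\frac{\max_i x_i}{\min_i x_i},\qquad
  \osc(\xx):=\max_i x_i-\min_i x_i .
\]
The quantity $h$ is invariant under scaling. For $s>0$ and any stochastic matrix
$P$, we have $h(\xx^s)=s\,h(\xx)$, $h(\xx\star\yy)\le h(\xx)+h(\yy)$ and
$h(P\xx)\le h(\xx)$. If $\|\xx\|_s=1$, then
$\min_i x_i\le n^{-1/s}\le\max_i x_i$, and therefore
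\begin{equation}\label{eq:osc}
  \|\xx-n^{-1/s}\one\|_\infty\le\osc(\xx)\le n^{-1/s}\big(e^{h(\xx)}-1\big).
\end{equation}

\subsection{Two tail bounds}

Let $X_1,\dots,X_N$ be independent, with sum $S$, and let $t>0$. If the $X_l$
are centered and $\E|X_l|^k\le\frac{k!}{2}c^{k-2}\sigma^2$ for all integers
$k\ge2$, then Bernstein's inequality \cite[Corollary 2.11]{BLM13} gives
\begin{equation}\label{eq:bernstein}
  \PR(|S|\ge t)\le2\exp\Big(-\frac{t^2}{2(N\sigma^2+ct)}\Big).
\end{equation}
If instead the $X_l$ are nonnegative and square integrable, then
\cite[(1.1)]{Mau03} gives
\begin{equation}\label{eq:maurer}
  \PR(S\le\E[S]-t)\le\exp\Big(-\frac{t^2}{2\sum_l\E[X_l^2]}\Big).
\end{equation}

\section{An \texorpdfstring{$\ell_\infty$}{l-infinity}-bound for the maximizer}
\label{sec:vector}

In this section $A$ is a deterministic symmetric nonnegative matrix with positive
row sums $\dd=A\one$, and $P=(a_{ij}/d_i)$ is the associated stochastic matrix.

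\begin{defn}
We say that $A$ satisfies \emph{Doeblin's condition} with constant
$\beta\in(0,1]$ if $(P^2)_{ij}\ge\beta/n$ for all $i,j$. In that case
\begin{equation}\label{eq:doeblin}
  P^2\uu\ge\beta\av{\uu}\one\qquad\text{whenever }\uu\ge0 .
\end{equation}
\end{defn}

\begin{proposition}\label{prop:vec}
Under Doeblin's condition, every nonnegative maximizer $\vv$ for $\op A$ has
positive entries, and
\[
  1-e^{-p\,h(\vv)}\le\frac{p^2}{\beta(r-1)}\,h(\dd).
\]
\end{proposition}

\begin{proof}
The functions $\|A\xx\|_p^p$ and $\|\xx\|_r^r$ are continuously differentiable,
so Lagrange's rule gives
\begin{equation}\label{eq:crit}
  A\big[(A\vv)^{p-1}\big]=\lambda\,\vv^{r-1},\qquad \lambda=\|A\vv\|_p^p>0 .
\end{equation}
Choose $j$ with $v_j>0$. For each $i$, Doeblin's condition provides a $k$ with
$a_{ik}a_{kj}>0$. Hence the left side of \eqref{eq:crit} is positive, and so is
$\vv$.

Rescale so that $\max_i v_i=1$, which changes only $\lambda$. Set
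\[
  \zz:=P\big[(P\vv)^{p-1}\big],\qquad \ww:=\vv^p,\qquad
  m:=\min_i w_i=e^{-p\,h(\vv)} .
\]
Since $A\xx=\dd\star P\xx$, the left side of \eqref{eq:crit} lies between
$(\min_i d_i)^p\zz$ and $(\max_i d_i)^p\zz$. Thus
\begin{equation}\label{eq:hv}
  (r-1)\,h(\vv)\le p\,h(\dd)+h(\zz).
\end{equation}

It remains to bound $h(\zz)$. Two applications of Jensen's inequality give
$\log\zz\ge(p-1)P^2\log\vv$, and two more give
$\zz^{p/(p-1)}\le P[(P\vv)^p]\le P^2\ww$. Using also $\log t\le t-1$, we get
\[
  P^2\log\ww\;\le\;\frac p{p-1}\log\zz\;\le\;P^2\ww-\one .
\]
Apply \eqref{eq:doeblin} on the right to $\one-\ww\ge0$, and on the left to
$\log(\ww/m)\ge\ww-m\one\ge0$. For every $i$, this yields
\[
  \log m+\beta(\av{\ww}-m)\;\le\;\frac p{p-1}\log z_i\;\le\;-\beta(1-\av{\ww}).
\]
The two bounds differ by $p\,h(\vv)-\beta(1-m)$, so
\[
  h(\zz)\le(p-1)\,h(\vv)-\frac{\beta(p-1)}{p}(1-m).
\]
Substituting in \eqref{eq:hv}, we obtain
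\[
  (r-p)\,h(\vv)+\frac{\beta(p-1)}p(1-m)\le p\,h(\dd).
\]
Finally, $r\ge p$ and $p\,h(\vv)=-\log m\ge\beta(1-m)$. The left side is
therefore at least $\beta(r-1)(1-m)/p$, as required.
\end{proof}

\section{The maximizer for random matrices}\label{sec:random}

Write $G=(g_{ij}):=A-\E[A]$, and let $D:=(n-1)\mu+\zeta=(1+O(1/n))\,n\mu$ be the
common mean of the row sums. Recall that $\cut{B}$ is the maximum of
$\yy^TB\xx$ over $\xx,\yy\in\{-1,1\}^n$. Part (c) below is the usual union
bound for this norm; compare \cite[Lemma 4.1]{GV16}.

\begin{lemma}\label{lem:random}
Under Assumption~\ref{ass}, almost surely, for all large $n$:
\begin{enumerate}[\normalfont(a)]
\item $\max_i|d_i-D|\le\frac52n\mu\ve$, and hence $h(\dd)\le(5+o(1))\ve$;
\item $A$ satisfies Doeblin's condition with $\beta=9/10$;
\item $\cut{A-\mu J}\le4\sigma n^{3/2}+n|\zeta-\mu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, it suffices to show that the failure probabilities
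are summable.

(a) Apply \eqref{eq:bernstein} to each row of $G$, with
$t=\frac52n\mu\ve=\frac52\sigma\sqrt{n\log n}$. Assumption~\ref{ass}(ii) gives
$ct=o(n\sigma^2)$, so the failure probability is at most
$2n\cdot n^{-25/8+o(1)}$. The bound on $h(\dd)$ follows because $\ve\to0$.

(b) Fix $i\ne j$. The $n-2$ products $a_{ik}a_{kj}$ with $k\notin\{i,j\}$ are
independent and nonnegative. Each has mean $\mu^2$ and second moment at most
$(\mu^2+\sigma^2)^2$. By \eqref{eq:maurer} and Assumption~\ref{ass}(ii),
\[
  \PR\Big((A^2)_{ij}\le\tfrac{19}{20}(n-2)\mu^2\Big)
  \le\exp\Big(-\frac{n-2}{800\,(1+\sigma^2/\mu^2)^2}\Big)=e^{-\omega(\log^2n)},
\]
which can be summed over $i,j$ and $n$. On the diagonal, the Cauchy--Schwarz
inequality and (a) give $(A^2)_{ii}\ge d_i^2/n=(1+o(1))n\mu^2$. Thus, uniformly
in $i$ and $j$,
\[
  (P^2)_{ij}\ge\frac{(A^2)_{ij}}{(\max_kd_k)^2}\ge\frac{19/20-o(1)}{n}.
\]

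(c) For sign vectors $\xx$ and $\yy$, the quantity $\frac12\yy^TG\xx$ is a linear
combination of the independent variables $(g_{ij})_{i\le j}$, with coefficients
in $[-1,1]$. Apply \eqref{eq:bernstein} with $N\le n^2$ and
$t=2\sigma n^{3/2}$. Since $ct=o(n^2\sigma^2)$, a union bound gives
\[
  \PR\big(\cut G\ge4\sigma n^{3/2}\big)\le 2\cdot4^n e^{-(2-o(1))n},
\]
which is summable. Lastly, $A-\mu J=G+(\zeta-\mu)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
Proposition~\ref{prop:vec} and Lemma~\ref{lem:random}(a),(b) show that
$h(\vv)\le(\frac{50}9+o(1))\,p\ve/(r-1)$. Since $50/9<6$, the theorem follows
from \eqref{eq:osc}.
\end{proof}

\section{A rank-one approximation of the \texorpdfstring{$r\to p$}{r-to-p} norm}
\label{sec:norm}

We return to the deterministic setting of Section~\ref{sec:vector}. Let
$V:=\av{\dd^2}-\av{\dd}^2$ be the sample variance of the row sums.

\begin{proposition}\label{prop:norm}
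There are $\delta_0,C>0$, depending only on $p,r,\beta$, with the following
property. If $A$ satisfies Doeblin's condition with constant $\beta$ and
$\delta:=h(\dd)\le\delta_0$, then for every $\mu\in\R$,
\[
  \bigg|\,n^{\frac1r-\frac1p}\op A-\av{\dd}-\kappa\frac V{\av{\dd}}\,\bigg|
  \le C\Big(\delta\,\frac V{\av{\dd}}+\delta^2\,\frac{\cut{A-\mu J}}n\Big).
\]
\end{proposition}

\begin{proof}
Implicit constants in this proof depend only on $p,r,\beta$. Let
$R:=\dd\dd^T/\|\dd\|_1$.

\smallskip\noindent\emph{Comparing $A$ with $R$.}
For any matrix $B$, the norm $\op B$ is the maximum of $\yy^TB\xx$ subject to
$\|\xx\|_r=\|\yy\|_{p^*}=1$. By the equality case of H\"older's inequality, this
maximum is attained for $R$ and for $A$, respectively, at the normalized pairs
\[
  \xx_0\propto\dd^{\,r^*-1},\quad \yy_0\propto\dd^{\,p-1}
  \qquad\text{and}\qquad
  \xx_1=\vv,\quad \yy_1\propto(A\vv)^{p-1},
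\]
where $\vv$ is as in Proposition~\ref{prop:vec}. Testing each matrix on the
optimal pair of the other gives
\begin{equation}\label{eq:sandwich}
  \yy_0^T(A-R)\xx_0\;\le\;\op A-\op R\;\le\;\yy_1^T(A-R)\xx_1 .
\end{equation}

Given $\xx$ and $\yy$, subtract a weighted average from the first and the plain
average from the second:
\[
  \tilde\xx:=\xx-\frac{\dd^T\xx}{\|\dd\|_1}\,\one,\qquad
  \tilde\yy:=\yy-\av{\yy}\one .
\]
The matrix $A-R$ is symmetric and $(A-R)\one=0$. Moreover, $R\tilde\xx=0$ and
$\tilde\yy^TJ=0$. Hence
\begin{equation}\label{eq:identity}
  \yy^T(A-R)\xx=\tilde\yy^T(A-R)\tilde\xx=\tilde\yy^T(A-\mu J)\tilde\xx ,
\end{equation}
and this is at most $\cut{A-\mu J}\osc(\xx)\osc(\yy)$ in absolute value.

For $\delta_0$ small, all four vectors in \eqref{eq:sandwich} have
$h=O(\delta)$. This is clear for $\xx_0$ and $\yy_0$, it follows from
Proposition~\ref{prop:vec} for $\xx_1$, and
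$h(\yy_1)=(p-1)h(\dd\star P\vv)\le(p-1)(\delta+h(\vv))$. By \eqref{eq:osc},
for $l=0,1$,
\begin{equation}\label{eq:error}
  n^{\frac1r-\frac1p}\,\big|\yy_l^T(A-R)\xx_l\big|
  =O\Big(\delta^2\,\frac{\cut{A-\mu J}}n\Big).
\end{equation}

\smallskip\noindent\emph{Evaluating the norm of $R$.}
Write $\dd=\av{\dd}(\one+\bxi)$. Then $\av{\bxi}=0$,
$\av{\bxi^2}=V/\av{\dd}^2$ and $\|\bxi\|_\infty\le e^\delta-1$. For
$s\in\{p,r^*\}$, Taylor's formula gives
\[
  \av{(\one+\bxi)^s}^{1/s}
  =\Big(1+\Big(\frac{s(s-1)}2+O(\delta)\Big)\av{\bxi^2}\Big)^{1/s}
  =1+\Big(\frac{s-1}2+O(\delta)\Big)\av{\bxi^2}.
\]
Since $\op R=\|\dd\|_p\|\dd\|_{r^*}/\|\dd\|_1$ and $(p-1)+(r^*-1)=2\kappa$,
\[
  n^{\frac1r-\frac1p}\op R
  =\frac{\av{\dd^p}^{1/p}\av{\dd^{\,r^*}}^{1/r^*}}{\av{\dd}}
  =\av{\dd}+(\kappa+O(\delta))\frac V{\av{\dd}} .
\]
Together with \eqref{eq:sandwich} and \eqref{eq:error}, this proves the
proposition.
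\end{proof}

\section{Asymptotic normality}\label{sec:clt}

Only the two statistics $\av{\dd}$ and $V$ remain to be studied.

\begin{lemma}\label{lem:stats}
Under the hypotheses of Theorem~\ref{thm:clt},
\[
  \frac{\av{\dd}-D}{\tau}\dto\mathrm{Normal}(0,2)
  \qquad\text{and}\qquad
  V=(n-1)\tau^2\big(1+\OP(n^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
Recall that $\tau$ and $\sigma$ have the same order and that
$\sigma\sqrt n\to\infty$. We have
\[
  \av{\dd}-D=\frac2n\sum_{i<j}g_{ij}+\frac1n\sum_ig_{ii}.
\]
The last term is $\OP(\sigma/\sqrt n)$. The first has variance $2\tau^2(1-1/n)$,
and its Lyapunov ratio is
\[
  \frac{\sum_{i<j}\E|g_{ij}|^3}{\big(\binom n2\tau^2\big)^{3/2}}
  =O\Big(\frac1{n\sigma}\Big)\to0 .
\]
Lyapunov's theorem \cite[Theorem 27.3]{Bil95} gives the first claim.

For the second, expand the squares of the centered row sums:
\[
  nV+n(\av{\dd}-D)^2=\sum_i(d_i-D)^2
  =\sum_{i,j}g_{ij}^2+2\sum_i\sum_{j<k}g_{ij}g_{ik}.
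\]
The sum $\sum_{i,j}g_{ij}^2$ has mean $n(n-1)\tau^2+O(n\sigma^2)$. Its variance
is $O(n^2\sigma^2)$, because $\E[g_{ij}^4]\le12c^2\sigma^2$. In the last sum,
each term is a product of two distinct independent centered variables, and no
pair of variables occurs twice. The terms are therefore centered and orthogonal,
so this sum has second moment $O(n^3\sigma^4)$. Finally,
$n(\av{\dd}-D)^2=\OP(n\sigma^2)$ by the first claim. Chebyshev's inequality now
gives
\[
  nV=n(n-1)\tau^2+\OP(n\sigma+n^{3/2}\sigma^2)
    =n(n-1)\tau^2+\OP(n^{3/2}\sigma^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:random}, Proposition~\ref{prop:norm} applies with
$\beta=9/10$ and $\delta=O(\ve)$, almost surely for all large $n$. It gives
\[
  \op{\bar A}=\av{\dd}+(\kappa+O(\ve))\frac V{\av{\dd}}
  +O\big(\ve^2(\sigma\sqrt n+\mu)\big).
\]
Lemmas~\ref{lem:random}(a) and~\ref{lem:stats} show that
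$V/\av{\dd}=(\tau^2/\mu)(1+\OP(\ve+n^{-1/2}))$. Since
$\alpha_n=D+\kappa\tau^2/\mu$, it follows that
\[
  \op{\bar A}-\alpha_n=\av{\dd}-D
  +\OP\Big(\frac{\sigma^2}\mu(\ve+n^{-1/2})+\ve^2(\sigma\sqrt n+\mu)\Big).
\]
For $n\ge3$, the definition of $\ve$ gives $\sigma/\mu\le\ve\sqrt n$ and
$\ve\mu\le\sigma$. The error is thus
$\OP(\sigma(\sqrt n\,\ve^2+\ve))=\oP(\tau)$, by Assumption~\ref{ass}(ii).
The first claim of Lemma~\ref{lem:stats} completes the proof.
\end{proof}

\section{The \texorpdfstring{$\ell_r$}{l-r} Grothendieck problem}\label{sec:groth}

\begin{proof}[Proof of Corollary~\ref{cor:groth}]
Here $p=r^*\le r$ and $p^*=r$, so $\xx_0=\yy_0$ in the proof of
Proposition~\ref{prop:norm}. Consequently,
\[
  \op R+\yy_0^T(A-R)\xx_0=\xx_0^TA\xx_0\le M_r(A)\le\op A .
\]
Thus \eqref{eq:sandwich} holds with $M_r(A)$ in place of $\op A$. The rest of
the proofs of Proposition~\ref{prop:norm} and Theorem~\ref{thm:clt} is unchanged.
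\end{proof}

\end{document}
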